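\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathcal E}
\def\Mx{\mathfrak M}
\def\br{\bar\rho}
\def\dist{\operatorname{dist}}
\def\spn{\operatorname{span}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Direct and inverse theorems for M\"untz polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the smoothness of a function by the rate of its approximation by M\"untz polynomials. We find the local step of approximation of a system of real exponents and prove the corresponding Timan--Dzyadyk theorem, with no gap or regularity condition on the exponents. For separated exponents we also characterize the decay of best $L_p$ approximations by a weighted $K$-functional. As an example, we treat polynomials with prime exponents.
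\end{abstract}
\maketitle

\section{Introduction}

The theorems of Jackson, Bernstein, Timan and Dzyadyk allow one to read off the smoothness of a function from its approximation by polynomials. For M\"untz polynomials $\sum a_kx^{\lambda_k}$, the worst-case error on Lipschitz classes has been known since the 1970s. As far as we know, the other half of the theory has been missing: no direct theorem for a general M\"untz system has been matched by an inverse theorem.

Here we supply such matching theorems. Sections~3 and~4 contain local Jackson and Bernstein inequalities whose constants do not depend on the exponents. In Section~5 they yield a characterization of H\"older classes. Section~6 is devoted to best approximation in $L_p$.

The earlier results are recalled in Subsection~1.1 and the new ones are stated in Subsection~1.2. Examples and the plan of the proofs are given in Section~2.

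\subsection{Some classical results}
Throughout, $\alpha=r+\beta$ with $r\in\N_0$ and $0<\beta<1$. On an interval, $C^\alpha$ is the space of $r$ times continuously differentiable functions with
\[
\|f\|_{C^\alpha}:=\|f\|_\infty+[f^{(r)}]_\beta<\infty,\qquad
[g]_\beta:=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\beta}.
\]
By the theorems of Timan (1951) and Dzyadyk (1956), $f\in C^\alpha[0,1]$ if and only if there are algebraic polynomials $P_n$ of degree at most $n$ such that
\begin{equation}\label{timan}
|f(x)-P_n(x)|\le C\Big(\frac{\sqrt{x(1-x)}}{n}+\frac1{n^2}\Big)^\alpha;
\end{equation}
see \cite[Chapter~8]{DL}. No step independent of $x$ gives such a characterization. In 1987 Ditzian and Totik \cite{DT} described the best approximations themselves by weighted $K$-functionals.

Now let $\lambda_1,\lambda_2,\dots$ be distinct positive numbers. By the full M\"untz theorem \cite[Section~4.2]{BE}, the span of $1,x^{\lambda_1},x^{\lambda_2},\dots$ is dense in $C[0,1]$ if and only if $\sum\lambda_k/(1+\lambda_k^2)=\infty$. In 1965 Newman \cite{N65} began the study of the rate of this approximation. Further direct theorems, including some for differentiable functions, are in \cite{vG,BLNT,Le}. In 1974 Newman \cite{N74} proved that
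\begin{equation}\label{newman}
\begin{gathered}
\dist_{C[0,1]}\big(f,\spn\{1,x^{\lambda_1},\dots,x^{\lambda_n}\}\big)\le C\omega(f,\varepsilon_n),\\
\varepsilon_n:=\max_{\Re z=1}\Big|\frac1z\prod_{k\le n}\frac{z-\lambda_k}{z+\lambda_k}\Big|,
\end{gathered}
\end{equation}
and that $\varepsilon_n$ is the exact order on the Lipschitz class. Ganelius and Newman \cite{GN} treated $L_p$; see also \cite[Chapter~11]{LGM}. The lower bounds in these works concern the worst function of a class. They do not give the smoothness of an individual function.

Inverse theorems require estimates of derivatives. In 1976 Newman \cite{N76} found the Markov inequality for M\"untz polynomials. Its $L_p$ form, due to Borwein and Erd\'elyi \cite{BE1}, is as follows: if $1\le p\le\infty$, $\lambda_k>-1/p$ and $P\in\spn\{x^{\lambda_1},\dots,x^{\lambda_n}\}$, then
\begin{equation}\label{markov}
\|xP'(x)\|_{L_p[0,1]}\le\Big(\frac1p+12\sum_{k\le n}\Big(\lambda_k+\frac1p\Big)\Big)\|P\|_{L_p[0,1]}.
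\end{equation}
For sums $Q$ of $n$ real exponentials they also proved in \cite{BE2} that
\begin{equation}\label{bern0}
|Q'(t)|\le Cnt^{-1}\|Q\|_{L_\infty(0,\infty)},\qquad t>0.
\end{equation}
In general neither factor is comparable with $1/\varepsilon_n$, so these inequalities do not invert \eqref{newman}.

\subsection{Matching theorems for M\"untz polynomials}
For a finite set $M\subset(0,\infty)$ put
\[
\E(M):=\spn\{e^{-\mu t}:\mu\in M\},\qquad
\varphi_M(y):=\sum_{\mu\in M}\frac{2\mu}{\mu^2+y^2}.
\]
For $t>0$ let $\rho=\rho_M(t)$ be the unique positive solution of
\begin{equation}\label{rho}
\rho+\varphi_M(1/\rho)=t,
\end{equation}
and let $\rho_M(0):=0$. We write $\br_M:=\min\{1,\rho_M\}$ and define the \emph{step}
\[
\delta_M(x):=x\,\br_M\big(\log(1/x)\big),\quad 0<x\le1,\qquad\delta_M(0):=0.
\]
When a sequence $(\mu_k)$ is given, the subscript $n$ refers to $M_n:=\{\mu_1,\dots,\mu_n\}$.

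\begin{theorem}\label{main}
Let $\lambda_k>\alpha$ be distinct, put $\mu_k:=\lambda_k-\alpha$, and suppose that
\begin{equation}\label{div}
\sum_{k}\frac{\mu_k}{1+\mu_k^2}=\infty.
\end{equation}
Let $\Pi_n:=\spn\{1,x,\dots,x^r,x^{\lambda_1},\dots,x^{\lambda_n}\}$.

{\rm(A)} {\sf Timan-type theorem.} There are $C$ and $n_*$, depending only on $\alpha$ and $(\lambda_k)$, such that for all $f\in C^\alpha[0,1]$ and $n\ge n_*$ some $P_n\in\Pi_n$ satisfies
\[
|f(x)-P_n(x)|\le C\|f\|_{C^\alpha}\,\delta_n(x)^\alpha,\qquad0\le x\le1.
\]

{\rm(B)} {\sf Dzyadyk-type theorem.} If $f\in C[0,1]$, $P_n\in\Pi_n$, and $|f-P_n|\le C\delta_n^\alpha$ on $[0,1]$ for all large $n$, then $f\in C^\alpha[0,1]$.
\end{theorem}

Part (B) rests on the following local inequality.

\begin{theorem}\label{bern}
{\rm(Bernstein-type inequality)} Let $k,L\in\N_0$. For every finite $M\subset(0,\infty)$, every $Q\in\E(M)$ and every $t>0$,
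\[
|Q^{(k)}(t)|\le\frac{C_{k,L}}{\rho_M(t)^{k+1}}\int_0^\infty\Big(1+\frac{|s-t|}{\rho_M(t)}\Big)^{-L}|Q(s)|\,ds.
\]
\end{theorem}

Next consider best approximation in $L_p=L_p[0,1]$. Let $\lambda_k>-1/p$ be distinct, and now put $\mu_k:=\lambda_k+1/p$. We set
\[
E_n(f)_p:=\dist_{L_p}\big(f,\spn\{x^{\lambda_1},\dots,x^{\lambda_n}\}\big),\qquad T_n:=\sum_{k\le n}\frac2{\mu_k},
\]
so that $E_0(f)_p=\|f\|_p$ and $T_0=0$. The relevant $K$-functional is
\[
K_{m,n}(f)_p:=\inf_h\big(\|f-h\|_p+\|\delta_n^m\mathcal L_mh\|_p\big),\qquad
\mathcal L_m:=x^{-m}\prod_{j=1}^m\Big(x\frac d{dx}-\lambda_j\Big),
\]
where $h$ runs over the functions with $x^jh^{(j)}\in L_p$ for $0\le j\le m$.

\begin{theorem}\label{lp}
Let $m\in\N$, $n\ge m$ and $f\in L_p$. The constants below do not depend on $f$ and $n$.

{\rm(A)} {\sf Jackson-type inequality.} If $1\le p<\infty$, then
\[
E_n(f)_p\le CK_{m,n}(f)_p.
\]

{\rm(B)} {\sf Stechkin-type inequality.} Let $1<p<\infty$. Suppose that $\mu_1\ge\gamma$ and $\mu_{k+1}-\mu_k\ge\gamma$ for all $k$, where $0<\gamma\le1$. Then
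\[
K_{m,n}(f)_p\le C\max_{0\le k\le n}e^{-\gamma m(T_n-T_k)/80}E_k(f)_p.
\]
Consequently, if $a>0$ and $m\ge80a/\gamma$, then
\[
E_n(f)_p=O(e^{-aT_n})\quad\Longleftrightarrow\quad K_{m,n}(f)_p=O(e^{-aT_n}).
\]
\end{theorem}

\section{Remarks, examples and plan of the proofs}

\begin{remark}
(i) If $\inf\lambda_k>\alpha$, then \eqref{div} is M\"untz's condition $\sum1/\lambda_k=\infty$. The exponents may cluster, may have arbitrary gaps, and may be listed in any order. The form of $\Pi_n$ reflects the fact that $x^\lambda\in C^\alpha[0,1]$ only if $\lambda\ge\alpha$ or $\lambda\in\N_0$. If smoothness is measured in the variable $\log(1/x)$, then every dense M\"untz system is covered, including those with $\lambda_k\to0$; see Theorem~\ref{half}.

(ii) If $M$ has $n$ elements, then \eqref{rho} gives
\[
\frac1{\rho_M(t)}\le\min\Big\{\frac{n+1}t,\ \frac2t+2\Big(\frac1t\sum_{\mu\in M}\mu\Big)^{1/2}\Big\}.
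\]
Thus Theorem~\ref{bern} contains \eqref{bern0}, and it improves the order of Newman's factor $\sum\mu$ when $t\sum\mu$ is large.

(iii) As in \eqref{timan}, the order $\alpha$ is not an integer. We make no claim about Zygmund classes, nor about the equivalence in Theorem~\ref{lp} for $p=1,\infty$.
\end{remark}

\begin{example}
Let $\mu_k=k+c$ with a fixed $c>-1$. Comparison with an integral gives $\varphi_n(y)=2\log(n/y)+O(1)$ for $1\le y\le n$, while $\varphi_n(y)\approx n^2/y^2$ for $y\ge n$. Hence
\[
\delta_n(x)\approx\min\big\{x,\ 1-x,\ \sqrt{x(1-x)}/n\big\}.
\]
Theorem~\ref{main} then becomes the classical theorem with interpolation at the endpoints. For $\lambda_k=k-1$ we have $\mathcal L_m=d^m/dx^m$, and $K_{m,n}$ is the Ditzian--Totik $K$-functional with the weight modified near the endpoints.
\end{example}

\begin{example}
In Theorem~\ref{main} let the exponents be the primes in $(\alpha,N]$. The estimates of Chebyshev and Mertens give, for $1\le y\le N$,
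\[
\frac1y+\varphi(y)=\sum_{\substack{y<q\le N\\ q\ \rm prime}}\frac2q+O\Big(\frac1{\log2y}\Big)
=2\log\frac{\log N}{\log2y}+O\Big(\frac1{\log2y}\Big).
\]
Equating this to $\log(1/x)$, we get $\log y=\sqrt x\log N+O(1)$. The values $y<1$ correspond to $\sqrt x\log N=O(1)$, and the values $y>N$ to $1-x=O(1/\log N)$. Therefore, for fixed $x_0<1$ and large $N$,
\[
\delta(x)\approx xN^{-\sqrt x},\qquad0\le x\le x_0.
\]
At each interior point the error thus decays like a power of $N$. In contrast, the number $\varepsilon_n$ in \eqref{newman} is at least of order $(\log N)^{-2}$, as one sees by taking $z=1$.
\end{example}

As in Newman's work, our main tool is the Blaschke product with zeros $M$; see \cite{FL} for the related description of M\"untz spaces as model spaces. The function $\varphi_M$ is the derivative of its phase. In this role it appears in Stef\'ansson's asymptotics for M\"untz--Legendre polynomials \cite{St}.

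Informally, $\E(M)$ contains oscillations of frequency $y$ up to time $\varphi_M(y)$, and no later. Lemmas~\ref{jack} and~\ref{high} make the two halves of this statement precise. The direct theorems follow from the first lemma by splitting a function into a small part and a smooth part, with a remainder that can be absorbed. The inverse theorems follow from the second by Bernstein's telescoping argument. In Theorem~\ref{main} the indices of the telescoping sum depend on the point.

\section{Notation and preliminaries}

The relation $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. In Sections~3 and~4 the constants never depend on $M$. We omit the subscript $M$ and allow $M=\emptyset$. We put $\hat v(\eta)=\int v(s)e^{-i\eta s}ds$ and $\langle\eta\rangle:=|\eta|+|\eta|^{-1}$. Functions on $(0,\infty)$, in particular the elements of $\E(M)$, are extended by zero. The Hardy--Littlewood maximal operator is denoted by $\Mx$.

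We fix a real even $\chi\in C^\infty(\R)$, supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$, and define $\kappa$ by $\hat\kappa=\chi$. We also fix a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[0,\infty)$.

\begin{lemma}\label{prop}
{\rm(i)} The function $\rho$ is increasing and $1$-Lipschitz. Moreover, $t/(\#M+1)\le\rho(t)\le t$, and $\rho(t)/t\to1$ as $t\to0+$. If $y>0$ and $\varphi(y)\ge t$, then $\rho(t)\le1/y$.

{\rm(ii)} If $M'=M\cup\{\mu\}$, then $\rho_M/2\le\rho_{M'}\le\rho_M$.

{\rm(iii)} If $a>0$ and $Q\in\E(M)$, then $Q(a\,\cdot)\in\E(aM)$. Also, $\varphi_{aM}(y)=\varphi_M(y/a)/a$ and $\rho_{aM}(t/a)=\rho_M(t)/a$.
\end{lemma}

\begin{proof}
The function $\rho_M$ is the inverse of $\Xi_M(s)=s+\sum2\mu s^2/(1+\mu^2s^2)$. Each term of the sum is increasing, is at most $s$, and is $O(s^2)$. This gives (i), and also $\Xi_M(s)\le\Xi_{M'}(s)\le\Xi_M(2s)$, which is (ii). Part (iii) is a substitution.
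\end{proof}

Let
\[
B(z):=\prod_{\mu\in M}\frac{\mu-z}{\mu+z},\qquad\Phi(\eta):=2\sum_{\mu\in M}\arctan\frac\eta\mu.
\]
Then $B(i\eta)=e^{-i\Phi(\eta)}$ and $\Phi'=\varphi$. For $\Re z\ge0$,
\begin{equation}\label{blaschke}
\log|B(z)|=-\sum_{\mu}\operatorname{artanh}\frac{2\mu\Re z}{\mu^2+|z|^2}\le-\varphi(|z|)\Re z.
\end{equation}
By partial fractions, $B$ is the Laplace transform of a real measure $b$ on $[0,\infty)$. It consists of a point mass at $0$ and a density $\sum c_\mu e^{-\mu s}$. Its reflection $\check b$ has Fourier transform $e^{i\Phi}$, so $b*\check b$ is the unit mass at $0$.

\begin{lemma}\label{support}
{\rm(i)} If $v$ has polynomial growth and vanishes on $(0,\infty)$, then $b*v$ agrees on $(0,\infty)$ with an element of $\E(M)$.

{\rm(ii)} If $Q\in\E(M)$, then $\check b*Q=0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $t>0$ we have $(b*v)(t)=\sum c_\mu e^{-\mu t}\int_{-\infty}^0e^{\mu s}v(s)\,ds$. If $Q(t)=\sum a_\mu e^{-\mu t}$, then $(\check b*Q)(t)=\sum a_\mu e^{-\mu t}B(\mu)=0$.
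\end{proof}

Put $S:=\sum_\mu\mu/(1+\mu^2)^2$. We have
\[
\varphi(1)-\varphi(\eta)=2(\eta^2-1)\sum_\mu\frac{\mu}{(\mu^2+1)(\mu^2+\eta^2)},
\]
and therefore
\begin{equation}\label{gain}
\varphi(\tfrac12)-\varphi(1)\ge S,\qquad\varphi(1)-\varphi(2)\ge S.
\end{equation}
Further, $\mu^2+\eta^2\ge\min\{1,\eta^2\}(\mu^2+1)$, and $|\partial_\eta^j(\mu^2+\eta^2)^{-1}|\lesssim|\eta|^{2-j}(\mu^2+\eta^2)^{-2}$ for $j\ge1$. It follows that
\begin{equation}\label{phase}
\big|\partial_\eta^j\big(\varphi(\eta)-\varphi(1)\big)\big|\lesssim S\langle\eta\rangle^{j+2},\qquad j\ge0.
\end{equation}
The number $S$ may be large. Every power of $S$ lost through \eqref{phase} will be recovered through \eqref{gain}.

\begin{lemma}\label{osc}
Let $L,R,k\in\N_0$.

{\rm(A)} If $U\in C^\infty(\R)$ and $|U^{(j)}(\eta)|\le\langle\eta\rangle^{-2L-2}$ for $0\le j\le L$, then
\[
\Big|\int U(\eta)e^{i(s\eta\pm\Phi(\eta))}d\eta\Big|\lesssim(1+S)^L\big(1+|s\pm\varphi(1)|\big)^{-L}.
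\]

{\rm(B)} The function $w:=\check b*\kappa$ satisfies $|w^{(k)}(s)|\lesssim\big(1+(s+\varphi(\frac12))_+\big)^{-R}$.
\end{lemma}

\begin{proof}
(A) Let $\Psi(\eta)=\Phi(\eta)-\varphi(1)\eta$. By \eqref{phase}, $|\Psi^{(j)}|\lesssim S\langle\eta\rangle^{2j}$ for $j\ge1$. Hence $|\partial^je^{\pm i\Psi}|\lesssim(1+S)^j\langle\eta\rangle^{2j}$. The derivatives of $Ue^{\pm i\Psi}$ of order at most $L$ are thus $\lesssim(1+S)^L\langle\eta\rangle^{-2}$, and we integrate by parts $L$ times.

(B) With $F(z):=B(z)e^{-sz}$ we have
\[
w^{(k)}(s)=\frac1{2\pi}\int(-i\eta)^k\chi(\eta)F(i\eta)\,d\eta.
\]
This is bounded, so we may assume that $D:=s+\varphi(\frac12)\ge1$ and $R\ge1$. By \eqref{blaschke}, $|F(z)|\le e^{-D\Re z}$ on the half-disc $|z|\le\frac12$, $\Re z\ge0$. Let
\[
G(z):=\frac1{(R-1)!}\int_{1/2}^z(z-\zeta)^{R-1}F(\zeta)\,d\zeta,
\]
so that $G^{(R)}=F$. If $|\eta|\le\frac12$, then $\Re\zeta\ge|\zeta-i\eta|/\sqrt2$ on the segment from $\frac12$ to $i\eta$. Hence $|G(i\eta)|\le(\sqrt2/D)^R$. Now integrate by parts $R$ times.
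\end{proof}

\section{General inequalities for exponential sums}

\subsection{Jackson-type inequalities}
The next lemma is the source of both direct theorems.

\begin{lemma}\label{jack}
Let $m\in\N$, $L\in\N_0$, and let $I$ be a compact interval with right endpoint $\tau>0$. Suppose that $g\in C^{m-1}(\R)$ vanishes on $[\tau,\infty)$, that $g^{(m-1)}$ is Lipschitz, and that $g^{(m)}=0$ outside $I$. Then there is $Q\in\E(M)$ such that, for $0\le k\le m$ and almost all $s>0$,
\[
|(g-Q)^{(k)}(s)|\lesssim\rho(\tau)^{m-k}\|g^{(m)}\|_\infty\Big(1+\frac{\dist(s,I)}{\rho(\tau)}\Big)^{-L}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{prop}(iii) we may assume that $\rho(\tau)=1$, that is, $\tau=1+\varphi(1)$. Let also $\|g^{(m)}\|_\infty=1$. The kernel $\kappa$ has integral $1$ and its other moments vanish. So Taylor's formula gives
\[
|(g-\kappa*g)^{(k)}(s)|\lesssim\int_{|u|\ge\dist(s,I)}|u|^{m-k}|\kappa(u)|\,du\lesssim(1+\dist(s,I))^{-L}.
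\]
It remains to approximate $\kappa*g=b*v$, where $v:=w*g$ is smooth and has polynomial growth.

We have $|g(\tau-u)|\le u^m$ for $u\ge0$. By \eqref{gain},
\[
s-\tau+u+\varphi(\tfrac12)\ge s+u+S-1.
\]
Thus Lemma~\ref{osc}(B) yields, for $s\ge-1$ and all $j,R\in\N_0$,
\begin{equation}\label{vsmall}
|v^{(j)}(s)|\le\int_0^\infty|w^{(j)}(s-\tau+u)|\,u^m\,du\lesssim(2+S+s)^{-R}.
\end{equation}
Let $N=3L+2$. Fix real $\theta_j\in C_c^\infty(-1,0)$, $0\le j<N$, whose moments $\int s^i\theta_j(s)\,ds$, $0\le i<N$, form the identity matrix. Put
\[
v_0:=\theta v-\sum_{j<N}\theta_j\int s^j\theta(s)v(s)\,ds.
\]
Then $v_0=v$ on $(0,\infty)$, and the moments of $v_0$ of order less than $N$ vanish. By \eqref{vsmall}, every Schwartz seminorm of $v_0$ is $\lesssim(1+S)^{-L}$. Hence $U(\eta)=(i\eta)^k\hat v_0(\eta)$ satisfies
\[
|U^{(j)}(\eta)|\lesssim(1+S)^{-L}\langle\eta\rangle^{-2L-2},\qquad0\le j\le L.
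\]
Lemma~\ref{osc}(A) now gives $|(b*v_0)^{(k)}(s)|\lesssim(1+|s-\tau|)^{-L}$. By Lemma~\ref{support}(i), the function $\kappa*g-b*v_0=b*(v-v_0)$ agrees on $(0,\infty)$ with some $Q\in\E(M)$. This $Q$ has the required property.
\end{proof}

A first consequence is an analogue of Bohr's inequality for functions with no low frequencies.

\begin{proposition}\label{bohr}
Let $m\in\N$ and $1<q\le\infty$. Suppose that $H\in W_q^m(0,\infty)$ is orthogonal to $\E(M)$ and that $H^{(j)}(0)=0$ for $j<m$. Then
\[
\|\rho^{-m}H\|_q\lesssim\|H^{(m)}\|_q.
\]
\end{proposition}

\begin{proof}
The left-hand side is finite by Hardy's inequality and Lemma~\ref{prop}(i). Fix $t>0$ and $A\ge1$. Put $\ell=A\rho(t)$, $I=[t-\ell,t]$ and
\[
g(s):=\frac{(t-s)^{m-1}}{(m-1)!}\Big(1-\theta\Big(\frac{s-t}\ell\Big)\Big).
\]
The derivative $g^{(2m+1)}$ is supported in $I$ and is $\lesssim\ell^{-m-2}$. Lemma~\ref{jack}, with $2m+1$ in place of $m$ and $L=m+2$, gives $Q\in\E(M)$ such that
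\[
|(g-Q)^{(m)}(s)|\lesssim A^{-m-1}\ell^{-1}(1+|s-t|/\ell)^{-m-2},\qquad s>0.
\]
By Taylor's formula, $H(t)$ differs from $\int_0^\infty gH^{(m)}$ by at most $\ell^{m-1}\int_I|H^{(m)}|$. Since $Q^{(m)}\in\E(M)$,
\[
\int_0^\infty gH^{(m)}=(-1)^m\int_0^\infty(g-Q)^{(m)}H.
\]
Finally, $\rho(s)\le\ell(1+|s-t|/\ell)$. Together these facts give
\[
\rho(t)^{-m}|H(t)|\lesssim A^m\,\Mx(H^{(m)})(t)+A^{-1}\,\Mx(\rho^{-m}H)(t),
\]
with a constant independent of $A$. Take $L_q$ norms, apply the maximal theorem, and choose $A$ so large that the last term is absorbed.
\end{proof}

\subsection{The Bernstein-type inequality}
We first show that frequencies above $2Y$ are negligible after time $\varphi(Y)$.

\begin{lemma}\label{high}
Let $\psi\in C^\infty(\R)$ be supported in $\{2\le|\eta|\le8\}$, and let $L,R\in\N$. If $Q\in\E(M)$, $Y>0$ and $t\ge\varphi(Y)$, then
\[
\Big|\int\psi\Big(\frac\eta Y\Big)\hat Q(\eta)e^{it\eta}d\eta\Big|
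\lesssim\frac{Y}{(1+Y(t-\varphi(Y)))^{R}}\int_0^\infty\frac{|Q(s)|\,ds}{(1+Y|s-t|)^{L}}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $Y=1$. Let $N=3L+2$ and $U(\eta)=(i\eta)^N(1-i\eta)^{-2N}$. This is a linear combination of negative powers of $1-i\eta$. So it is the Fourier transform of an integrable function that vanishes on $(0,\infty)$. Define $w_1$ and $w_2$ by
\[
\hat w_1=Ue^{i\Phi},\qquad\hat w_2=(\psi/U)e^{-i\Phi}.
\]
By Lemma~\ref{support}(ii), $w_1*Q=0$ on $(0,\infty)$. Hence the integral to be estimated equals
\begin{equation}\label{repr}
2\pi(w_2*w_1*Q)(t)=2\pi\int_t^\infty w_2(u)\int_0^\infty w_1(t-u-s)Q(s)\,ds\,du.
\end{equation}
For $u\ge t$ write $d=u-\varphi(1)\ge0$. Lemma~\ref{osc}(A) gives
\[
|w_1(t-u-s)|\lesssim\frac{(1+S)^L}{(1+|t-s-d|)^{L}}\le\frac{(1+S+d)^{2L}}{(1+|t-s|)^{L}}.
\]
On the support of $\psi$, the phase $u\eta-\Phi(\eta)$ has derivative $u-\varphi(\eta)\ge d+S$, by \eqref{gain}. Its higher derivatives are $\lesssim S$ there, by \eqref{phase}. Repeated integration by parts therefore gives
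\[
|w_2(u)|\lesssim(1+S+d)^{-2L-R-1}.
\]
Insert both bounds in \eqref{repr} and integrate over $d\ge t-\varphi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bern}]
We may assume that $L\ge1$ and $\rho(t)=1$, so that $t=1+\varphi(1)$. Let $\psi(\eta)=(i\eta)^k(\chi(\eta/16)-\chi(\eta/8))$. Since $Q$ is integrable on $\R$ and smooth near $t$,
\[
2\pi Q^{(k)}(t)=\int(i\eta)^k\chi(\eta/8)\hat Q(\eta)e^{it\eta}d\eta
+\sum_{j\ge0}2^{jk}\int\psi(2^{-j}\eta)\hat Q(\eta)e^{it\eta}d\eta.
\]
Put $X=\int_0^\infty(1+|s-t|)^{-L}|Q(s)|\,ds$. The first term is the convolution of $Q$ with a fixed Schwartz function, so it is $\lesssim X$. For $j\ge0$ we have $t-\varphi(2^j)\ge1$. By Lemma~\ref{high} with $R=k+2$, the $j$th term of the sum is $\lesssim2^{-j}X$.
\end{proof}

\section{The Timan--Dzyadyk theorem for M\"untz polynomials}

In this section $m=r+1$.

\subsection{The direct estimate on the half-line}

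\begin{proposition}\label{direct}
There are $A\ge2$ and $C$, depending only on $\alpha$, with the following property. Suppose that
\begin{equation}\label{room}
\varphi_M(1)-\varphi_M(1/a)\ge A\quad\text{for some }a\in(0,1).
\end{equation}
Then for every $g\in C^\alpha[0,\infty)$ there is $Q\in\E(M)$ such that
\[
|g-Q|\le Ca^{-\alpha}\|g\|_{C^\alpha}\,\br_M^{\,\alpha}\quad\text{on }[0,\infty).
\]
\end{proposition}

\begin{proof}
The number $A$ is chosen in Step~3. The implied constants depend only on $\alpha$, and not on $A$.

\emph{Step 1: knots.} Put $t_0=0$. Let $t_i$ be the least $t>t_{i-1}$ with $t-t_{i-1}=A\rho(t)$, as long as there is one. By Lemma~\ref{prop}(i), $t-t_{i-1}<A\rho(t)$ immediately to the right of $t_{i-1}$. Hence
\begin{equation}\label{knots}
t-t_{i-1}\le A\rho(t)\quad\text{on }[t_{i-1},t_i],
\end{equation}
and the same holds on $[t_{i-1},\infty)$ if $t_i$ does not exist. The lengths $\ell_i:=t_i-t_{i-1}=A\rho(t_i)$ increase, so the knots do not accumulate.

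By \eqref{room}, the interval $\{t:a\le\rho(t)\le1\}$ is longer than $A$. It contains a knot $t_N$, since otherwise \eqref{knots} would fail at its right endpoint. Put $\ell:=\ell_N\ge a$ and
\[
\|g\|_*:=\ell^{-\alpha}\|g\|_\infty+[g^{(r)}]_\beta\le a^{-\alpha}\|g\|_{C^\alpha}.
\]

\emph{Step 2: splitting.} Let $\|g\|_*\le1$. The Taylor polynomial of degree $r$ of $g$ at any point $t$ is $\lesssim\ell^\alpha$ on $[t,t+\ell]$. Hence $\|g^{(k)}\|_\infty\lesssim\ell^{\alpha-k}$ for $k\le r$.

Let $h\in C^r[0,\infty)$ be the Hermite spline of degree at most $2r+1$ with knots $t_0,\dots,t_N$ defined as follows. It agrees with $g$ up to order $r$ at $t_0,\dots,t_{N-1}$, and it vanishes on $[t_N,\infty)$.

Let $\pi_i$ be the Taylor polynomial of degree $r$ of $g$ at $t_{i-1}$. For $k\le r$, the derivative $(h-\pi_i)^{(k)}$ vanishes at $t_{i-1}$ and is $\lesssim\ell_i^{\alpha-k}$ in modulus at $t_i$. For $i<N$ this is Taylor's formula, and for $i=N$ it follows from the bounds on $g^{(k)}$. Rescaling $[t_{i-1},t_i]$ to $[0,1]$, we obtain on this interval
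\[
|h^{(m)}|\lesssim\ell_i^{\alpha-m},\qquad
|g(t)-h(t)|\le|g(t)-\pi_i(t)|+|h(t)-\pi_i(t)|\lesssim(t-t_{i-1})^\alpha.
\]
For $t\ge t_N$ we have $|g(t)-h(t)|\le\ell^\alpha\le(A\br(t))^\alpha$. In view of \eqref{knots},
\begin{equation}\label{small}
|g-h|\lesssim A^\alpha\br^{\,\alpha}\quad\text{on }[0,\infty).
\end{equation}

\emph{Step 3: approximation of the spline.} For $j\ge0$ put $d_j=2^{-j}\ell/A$. Let $I_j$ be the union of those $[t_{i-1},t_i]$, $i\le N$, for which $d_j/2<\rho(t_i)\le d_j$. Only finitely many $I_j$ are nonempty, and each of these is an interval.

Let $h_j$ be the $m$-fold primitive of $h^{(m)}\mathbf 1_{I_j}$ that vanishes to the right of $I_j$. Then $h=\sum h_j$ on $[0,\infty)$ and $\|h_j^{(m)}\|_\infty\lesssim(Ad_j)^{\alpha-m}$. By Lemma~\ref{jack} there are $Q_j\in\E(M)$ such that $e_j:=h_j-Q_j$ satisfies
\[
\|e_j^{(k)}\|_{L_\infty(0,\infty)}\lesssim A^{\alpha-m}d_j^{\alpha-k},\qquad0\le k\le m.
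\]
For $g_1:=\sum e_j$ this gives $\|g_1\|_\infty\lesssim A^{-m}\ell^\alpha$. Since $0<\beta<1$, it also gives
\[
|g_1^{(r)}(t+u)-g_1^{(r)}(t)|\lesssim A^{\alpha-m}\sum_j\min\{d_j^\beta,ud_j^{\beta-1}\}\lesssim A^{\alpha-m}u^\beta.
\]
As $\alpha<m$, we can fix $A=A(\alpha)$ so that $\|g_1\|_*\le\frac12$.

\emph{Step 4: iteration.} We have written $g=\sum Q_j+(g-h)+g_1$, where the middle term satisfies \eqref{small} and $\|g_1\|_*\le\frac12$. Apply Steps~2 and~3 to $2g_1$, and continue in the same way. The bounds for the middle terms form a geometric series, and the remainders tend to zero uniformly. The sums of the elements of $\E(M)$ therefore converge uniformly. Their limit $Q$ lies in the finite-dimensional space $\E(M)$, and $|g-Q|\lesssim A^\alpha\br^{\,\alpha}$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{half}
Let $\mu_k>0$ be distinct and satisfy \eqref{div}. A continuous function $g$ belongs to $C^\alpha[0,\infty)$ if and only if there are $C$, $n_*$ and $Q_n\in\E(M_n)$ such that
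\begin{equation}\label{hyp}
|g-Q_n|\le C\br_n^{\,\alpha}\quad\text{on }[0,\infty)\text{ for all }n\ge n_*.
\end{equation}
For $g\in C^\alpha[0,\infty)$ one can take $C=C'\|g\|_{C^\alpha}$, with $C'$ and $n_*$ independent of $g$.
\end{theorem}

\begin{proof}
By \eqref{div}, $\varphi_n(y)\to\infty$ for every $y>0$. Hence $\rho_n(t)\to0$ for every $t$. Choose $n_*$ with $\varphi_{n_*}(1)>A$, and then choose $a$ so that \eqref{room} holds for $M_{n_*}$. The left-hand side of \eqref{room} increases with $M$, so Proposition~\ref{direct} gives \eqref{hyp}.

Conversely, assume \eqref{hyp}. Then $g$ is bounded. Fix $t>0$ and $0<u\le1$, and put $I=[t,t+mu]$. Let $d_j=2^ju$ for $0\le j\le J$, where $J$ is the least index with $d_J\ge1$. Let $\nu_j$ be the least $n\ge n_*$ with $\rho_n(t)\le d_j$, and put $\nu_{J+1}=n_*$. Then $\nu_0\ge\nu_1\ge\dots\ge\nu_{J+1}$ and
\[
g=(g-Q_{\nu_0})+\sum_{j=0}^JV_j+Q_{n_*},\qquad V_j:=Q_{\nu_j}-Q_{\nu_{j+1}}\in\E(M_{\nu_j}).
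\]
The functions $\rho_n$ are $1$-Lipschitz, and $\br_n\le1\le d_J$. So \eqref{hyp} yields $|g-Q_{\nu_0}|\lesssim u^\alpha$ on $I$, and
\[
|V_j(s)|\lesssim(d_j+|s-t|)^\alpha,\qquad s>0,\quad0\le j\le J.
\]
If $\nu_j=n_*$, then $V_j=0$. Otherwise $\rho_{\nu_j}(t)>d_j/2$ by Lemma~\ref{prop}(ii), and hence $\rho_{\nu_j}\approx d_j$ on $I$. Theorem~\ref{bern} with $L>\alpha+1$ then gives $|V_j^{(m)}|\lesssim d_j^{\alpha-m}$ on $I$. Therefore the $m$th forward difference satisfies
\[
|\Delta_u^mg(t)|\lesssim u^\alpha+u^m\sum_{j\ge0}(2^ju)^{\alpha-m}+u^m\|Q_{n_*}^{(m)}\|_{L_\infty(0,\infty)}\lesssim u^\alpha,
\]
uniformly in $t$ and $u$. For a bounded continuous function and non-integer $\alpha$, this implies $g\in C^\alpha[0,\infty)$; see \cite[Chapter~2, \S9]{DL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $f\in C[0,1]$ put $g(t)=e^{\alpha t}f(e^{-t})$. This substitution maps $x^{\lambda_k}$ to $e^{-\mu_kt}$, and $\delta_n^\alpha$ to $\br_n^{\,\alpha}$.

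We have $g\in C^\alpha[0,\infty)$ if and only if the functions $y^{-\alpha}f(y\,\cdot)$, $0<y\le1$, are bounded in $C^\alpha[\frac12,1]$. This in turn means that
\[
|f^{(k)}(x)|\lesssim x^{\alpha-k}\quad(k\le r),\qquad
|f^{(r)}(x)-f^{(r)}(y)|\lesssim|x-y|^\beta\quad(y/2\le x\le y).
\]
For $x<y/2$ the second estimate follows from the first. Thus $g\in C^\alpha[0,\infty)$ if and only if $f\in C^\alpha[0,1]$ and $f(0)=\dots=f^{(r)}(0)=0$, and the two norms are then equivalent.

For (A), subtract from $f$ its Taylor polynomial at $0$ and apply Theorem~\ref{half}. For (B), let $\pi_n$ be the part of $P_n$ in $\spn\{1,\dots,x^r\}$. Since $\delta_n(x)\le x$, we have $f-\pi_n=O(x^\alpha)$ as $x\to0$. Hence $\pi_n=\pi$ does not depend on $n$ for large $n$, and we apply Theorem~\ref{half} to the transform of $f-\pi$.
\end{proof}

\begin{remark}
The step cannot be improved near any point. Fix $M$ and $t>0$, and let $\zeta\in C_c^\infty(-1,1)$ satisfy $\|\zeta\|_{C^\alpha}=1$ and $\zeta(0)>0$. Put $u=\varepsilon\br(t)$ with $0<\varepsilon\le1/m$, and $g(s)=u^\alpha\zeta((s-t)/u)$. Then $\|g\|_{C^\alpha}\le1$ and $|\Delta_u^mg(t)|=\zeta(0)u^\alpha$.

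Suppose that $Q\in\E(M)$ and $|g-Q|\le C_0\br^{\,\alpha}$. Then $|Q(s)|\lesssim\min\{1,\rho(t)+|s-t|\}^\alpha$, and Theorem~\ref{bern} gives $|\Delta_u^mQ(t)|\lesssim\varepsilon^{m-\alpha}u^\alpha$. Taking $\varepsilon$ small, we obtain
\[
\max_{[t,t+\br(t)]}|g-Q|\ge c\,\br(t)^\alpha,
\]
where $c>0$ depends only on $\alpha$ and $C_0$.
\end{remark}

\section{Best approximation in $L_p$ and the $K$-functional}

The map $f\mapsto e^{-t/p}f(e^{-t})$ is an isometry of $L_p[0,1]$ onto $L_p(0,\infty)$. It sends $x^{\lambda_k}$ to $e^{-\mu_kt}$, and the functions admissible in $K_{m,n}$ onto $W_p^m(0,\infty)$. It turns $\delta_n^m\mathcal L_m$ into $(-1)^m\br_n^{\,m}\mathcal D_m$, where
\[
\mathcal D_m:=\prod_{j=1}^m\Big(\frac d{dt}+\mu_j\Big).
\]
We work on the half-line from now on. Constants may depend on $m$, $p$, $\gamma$ and $\mu_1,\dots,\mu_m$.

\begin{proof}[Proof of Theorem~\ref{lp}(A)]
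Let $1/p+1/q=1$, and let $H_0\in L_q(0,\infty)$ be orthogonal to $\E(M_n)$ with $\|H_0\|_q\le1$. For $1\le j\le m$ define
\[
H_j(t):=\int_t^\infty e^{-\mu_j(s-t)}H_{j-1}(s)\,ds,\qquad\text{so that}\quad\mu_jH_j-H_j'=H_{j-1}.
\]
Suppose that $H_{j-1}$ is orthogonal to $e^{-\mu_kt}$ for $j\le k\le n$. Then $H_j(0)=0$, and integration by parts gives
\[
(\mu_j-\mu_k)\int_0^\infty H_je^{-\mu_kt}dt=\int_0^\infty H_{j-1}e^{-\mu_kt}dt=0,\qquad j<k\le n.
\]
By induction, $H:=H_m$ is orthogonal to $\E(M_n\setminus M_m)$, and $H_1(0)=\dots=H_m(0)=0$.

The derivative $H^{(j)}$ is a linear combination of $H_m,\dots,H_{m-j}$. Hence $H^{(j)}(0)=0$ for $j<m$, and $\|H\|_{W_q^m}\lesssim1$. By Lemma~\ref{prop}(ii), $\rho_{M_n\setminus M_m}\le2^m\rho_n$. Proposition~\ref{bohr} therefore gives
\[
\|\br_n^{\,-m}H\|_q\le\|H\|_q+\|\rho_n^{-m}H\|_q\lesssim1.
\]
For $h\in W_p^m(0,\infty)$ it follows that
\[
\Big|\int_0^\infty hH_0\Big|=\Big|\int_0^\infty(\mathcal D_mh)H\Big|\lesssim\|\br_n^{\,m}\mathcal D_mh\|_p.
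\]
By duality, $\dist_{L_p}(h,\E(M_n))\lesssim\|\br_n^{\,m}\mathcal D_mh\|_p$, and (A) follows.
\end{proof}

In the rest of the section the hypotheses of Theorem~\ref{lp}(B) are in force. We put
\[
b_0:=10/\gamma,\qquad c:=\gamma/40=1/(4b_0).
\]
We first compare the steps for different indices.

\begin{lemma}\label{compare}
Let $1\le k\le n$ and $d:=T_n-T_k$. Then
\begin{align}
\br_n(t)&\lesssim e^{-c(T_n-t)},&&t\ge0,\label{c1}\\
\br_n(t)&\lesssim e^{-cd}\min\{1,\rho_k(t)+\mu_k^{-2}\},&&0<t\le T_k+b_0+1.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
For every finite set $M$ of our exponents and $y\ge\gamma$,
\begin{equation}\label{slow}
-y\varphi_M'(y)=\sum_{\mu\in M}\frac{4\mu y^2}{(\mu^2+y^2)^2}\le\frac4y\cdot\frac y\gamma+\sum_{l\ge0}\frac{4y^2}{(y+l\gamma)^3}\le b_0.
\end{equation}
Let $\psi=\varphi_n-\varphi_k$. For the moment we also allow $k=0$, with $\varphi_0=0$ and $\mu_0:=\gamma$. Then $\psi(0)=d$ and
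\[
\psi(0)-\psi(\mu_k)\le2\mu_k^2\sum_{i>k}\mu_i^{-3}\le3/\gamma.
\]
Together with \eqref{slow}, this gives
\begin{equation}\label{psi}
\psi(\mu_ke^u)\ge d-b_0(1+u),\qquad u\ge0.
\end{equation}
If $T_n-t\ge b_0$, take $k=0$ and $u=(T_n-t)/b_0-1$. Then $\varphi_n(\gamma e^u)\ge t$, so $\rho_n(t)\le e^{-u}/\gamma$. This proves \eqref{c1}, which is trivial for the other values of $t$.

Now let $k\ge1$ and $y=1/\rho_k(t)$. For $t\le T_k+b_0+1$, \eqref{c1} gives $\br_n(t)\lesssim e^{-cd}$. This settles \eqref{c2} when $y<\gamma$. For $y\ge\gamma$ it remains to prove that $\rho_n(t)\lesssim e^{-cd}(1/y+\mu_k^{-2})$.

Since $\rho_n\le\rho_k$, we may assume that $d\ge4b_0$. With $u=cd$, \eqref{psi} gives $\psi(\mu_ke^u)\ge d/2$. If $\gamma\le y\le\mu_k$, then by \eqref{slow}
\[
\varphi_n(ye^u)\ge\varphi_k(y)-\frac d4+\frac d2\ge\varphi_k(y)+\frac1y=t.
\]
If $\mu_k\le y\le\mu_k^2/\gamma$, we use that $y^2\psi(y)$ increases and that $k\le\mu_k/\gamma$. We get
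\[
\varphi_n(ye^u)\ge\frac{\mu_k^2}{y^2}\cdot\frac d2\ge\frac{3\mu_k^2}{\gamma y^2}\ge\frac1y+\frac{2k\mu_k}{y^2}\ge t.
\]
In both cases $\rho_n(t)\le e^{-u}/y$. If $y>\mu_k^2/\gamma$, then monotonicity in $t$ and the preceding case give $\rho_n(t)\le\gamma e^{-u}\mu_k^{-2}$.
\end{proof}

We also need a coefficient estimate of the kind introduced by Clarkson and Erd\H os \cite{CE}.

\begin{lemma}\label{coef}
If $Q(t)=\sum_{j\le k}a_je^{-\mu_jt}$, then $|a_j|\lesssim e^{\mu_j(T_k+b_0)}\|Q\|_p$.
\end{lemma}

\begin{proof}
Let $B$ and $\varphi$ correspond to $M_k\setminus\{\mu_j\}$. Let $v$ be the function on $(0,\infty)$ with Laplace transform $B(z)(1+z)^{-3}$. Then $\|v\|_\infty\lesssim1$ and
\[
\int_0^\infty Qv=a_jB(\mu_j)(1+\mu_j)^{-3}.
\]
We have $0\le\varphi(0)-\varphi(\eta)\le2\eta^2\sum\mu_i^{-3}\lesssim\eta^2$. So the function $e^{i\varphi(0)\eta}\hat v(\eta)$ and its derivative are $\lesssim(1+|\eta|)^{-1}$ in modulus. By Plancherel's theorem and the Cauchy--Schwarz inequality, $\|v\|_1\lesssim1$. H\"older's inequality now gives
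\[
|a_j|\lesssim e^{3\mu_j}\|Q\|_p\prod_{i\le k,\ i\ne j}\frac{\mu_i+\mu_j}{|\mu_i-\mu_j|}.
\]
A factor with $\mu_i<2\mu_j$ is at most $3\mu_j/(\gamma|i-j|)$. Since $X^l/l!\le e^X$, the product of these factors is at most $e^{6\mu_j/\gamma}$. A factor with $\mu_i\ge2\mu_j$ is at most $\exp(2\mu_j/\mu_i+\mu_j^3/\mu_i^3)$. The product of these is at most $\exp(\mu_jT_k+\mu_j/\gamma)$. It remains to note that $3+7/\gamma\le b_0$.
\end{proof}

\begin{proposition}\label{mixed}
If $1\le k\le n$ and $Q\in\E(M_k)$, then
\[
\|\br_n^{\,m}\mathcal D_mQ\|_p\lesssim e^{-cm(T_n-T_k)}\|Q\|_p.
\]
\end{proposition}

\begin{proof}
Let $d=T_n-T_k$ and $\tau=T_k+b_0+1$. On $(0,\tau]$, \eqref{c2} gives
\[
\br_n^{\,m}|\mathcal D_mQ|\lesssim e^{-cmd}\sum_{j=0}^m\big(\rho_k^j+\mu_k^{-2j}\big)|Q^{(j)}|.
\]
By Theorem~\ref{bern} with $L=2$, we have $\rho_k^j|Q^{(j)}|\lesssim\Mx Q$. Since $\sum_{i\le k}\mu_i\le\mu_k^2/\gamma$, inequality \eqref{markov} gives $\|Q^{(j)}\|_p\lesssim\mu_k^{2j}\|Q\|_p$. As $p>1$, the required bound on $(0,\tau]$ follows.

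The operator $\mathcal D_m$ annihilates $e^{-\mu_jt}$ for $j\le m$. So for $t>\tau$ Lemma~\ref{coef} gives
\[
|\mathcal D_mQ(t)|\lesssim\|Q\|_p\sum_{j>m}\mu_j^me^{-\mu_j}e^{-\mu_j(t-\tau)}\lesssim\|Q\|_p\,e^{-\gamma m(t-\tau)}.
\]
By \eqref{c1}, $\br_n(t)^m\lesssim e^{-cmd}e^{cm(t-\tau)}$. Since $c<\gamma$, the bound holds on $(\tau,\infty)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lp}(B)]
Let $Q_k\in\E(M_k)$ be best approximants to the transform of $f$, with $Q_0=0$. Define $n=k_0>k_1>\dots>k_J=0$ as follows: $k_{i+1}$ is the largest $k$ with $T_k\le T_{k_i}-1$, or $0$ if there is none. For $i<J$ we then have
\[
T_n-T_{k_i}\ge i,\qquad T_{k_i}-T_{k_{i+1}}\le1+2/\gamma.
\]
Apply Proposition~\ref{mixed} to the terms of $Q_n=\sum_{i<J}(Q_{k_i}-Q_{k_{i+1}})$. This gives
\begin{align*}
K_{m,n}(f)_p&\lesssim E_n(f)_p+\sum_{i<J}e^{-cm(T_n-T_{k_i})}E_{k_{i+1}}(f)_p\\
&\lesssim\Big(\sum_{i\ge0}e^{-cmi/2}\Big)\max_{0\le k\le n}e^{-cm(T_n-T_k)/2}E_k(f)_p.
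\end{align*}
Since $c/2=\gamma/80$, this is the stated inequality. The equivalence of the two rates follows from it and from part (A).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLNT} J. Bak, D. Leviatan, D. J. Newman and J. Tzimbalario, \emph{Generalized polynomial approximation}, Israel J. Math. \textbf{15} (1973), 337--349.

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{BE1} P. Borwein and T. Erd\'elyi, \emph{The $L_p$ version of Newman's inequality for lacunary polynomials}, Proc. Amer. Math. Soc. \textbf{124} (1996), 101--109.

\bibitem{BE2} P. Borwein and T. Erd\'elyi, \emph{A sharp Bernstein-type inequality for exponential sums}, J. Reine Angew. Math. \textbf{476} (1996), 127--141.

\bibitem{CE} J. A. Clarkson and P. Erd\H os, \emph{Approximation by polynomials}, Duke Math. J. \textbf{10} (1943), 5--11.

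\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{DT} Z. Ditzian and V. Totik, \emph{Moduli of Smoothness}, Springer, 1987.

\bibitem{FL} E. Fricain and P. Lef\`evre, \emph{$L^2$-M\"untz spaces as model spaces}, arXiv:1706.03347.

\bibitem{GN} T. Ganelius and D. J. Newman, \emph{M\"untz--Jackson theorems in all $L^p$ spaces with unrestricted exponents}, Amer. J. Math. \textbf{98} (1976), 295--309.

\bibitem{vG} M. von Golitschek, \emph{Generalization of the Jackson approximation theorems in the sense of Ch.~M\"untz}, Bull. Amer. Math. Soc. \textbf{75} (1969), 524--528.

\bibitem{Le} D. Leviatan, \emph{On the Jackson M\"untz approximation}, Rev. Anal. Num\'er. Th\'eor. Approx. \textbf{3} (1974), 205--208.

\bibitem{LGM} G. G. Lorentz, M. von Golitschek and Y. Makovoz, \emph{Constructive Approximation: Advanced Problems}, Springer, 1996.

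\bibitem{N65} D. J. Newman, \emph{A M\"untz--Jackson theorem}, Amer. J. Math. \textbf{87} (1965), 940--944.

\bibitem{N74} D. J. Newman, \emph{A general M\"untz--Jackson theorem}, Amer. J. Math. \textbf{96} (1974), 340--345.

\bibitem{N76} D. J. Newman, \emph{Derivative bounds for M\"untz polynomials}, J. Approx. Theory \textbf{18} (1976), 360--362.

\bibitem{St} \'U. F. Stef\'ansson, \emph{Asymptotic behavior of M\"untz orthogonal polynomials}, Constr. Approx. \textbf{32} (2010), 193--220.

\end{thebibliography}
\end{document}
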